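\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Flow passing a cone with total slip]{A short proof of global regularity for the
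axisymmetric Navier--Stokes flow passing a cone with total slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Yang and Zhang proved that the axisymmetric Navier--Stokes equations outside a cone,
with the Navier total-slip boundary condition, have a unique global bounded strong solution
if the initial angular momentum vanishes and $r|v_{0,\theta}|$ is below an absolute constant.
We give a short, self-contained proof. It has three ingredients.
\begin{itemize}
\item[(1)] One scalar Dirichlet problem on a half-strip supplies all the estimates of the
meridional velocity by its vorticity.
\item[(2)] An $L^1$ bound and a short iteration control $rv_\theta$.
\item[(3)] A single energy inequality for $(1-|x|^4)\omega_\theta/r$ and $v_\theta^2/r$
closes, and contains neither boundary terms nor the pressure.
\end{itemize}
No approximating domains are used. The proof applies to all compatible $H^2$ data and
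gives the explicit threshold $10^{-6}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and related works}
We give a new proof of the main theorem of \cite{LYZ} on the axially symmetric
Navier--Stokes equations (ASNS) outside a cone. In the cylindrical coordinates
$(r,\theta,x_3)$, a field $\bv=v_r\be_r+v_\theta\be_\theta+v_3\be_3$ is axisymmetric if its
three components do not depend on $\theta$. For $\alpha\in(0,\pi/2)$ let
\[
D=\{x\in\mathbb{R}^3:\ |x|<1,\ |x_3|<r\tan\alpha\}.
\]
Apart from the origin, $\p D$ consists of a conical part $R$ and a spherical part $A$.
With $\bn$ the outer normal and $\bS\bv=\frac12(\na\bv+\na\bv^{T})$, the problem is
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\Delta\bv-(\bv\cdot\na)\bv-\na P-\p_t\bv=0,\qquad \dv\bv=0 &&\text{in } D\times(0,T],\\
&\bv(\cdot,0)=\bv_0 &&\text{in } D,
\end{aligned}\right.
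\end{equation}
under the Navier total-slip condition
\begin{equation}\label{slip}
\bv\cdot\bn=0,\qquad (\bS\bv\,\bn)_{\tan}=0\qquad\text{on } R\cup A.
\end{equation}

\begin{defn}
A strong solution on $D\times[0,T]$ is a pair with $\bv\in L^2_tH^2_x\cap H^1_tL^2_x$ and
$P\in L^2_tH^1_x$ that satisfies \eqref{NS} almost everywhere and \eqref{slip} in the sense
of traces.
\end{defn}

Without swirl, the ASNS are globally regular by the work of Ladyzhenskaya \cite{La} and
Ukhovskii--Yudovich \cite{UY}, which rests on the quantity $\Omega=\omega_\theta/r$. With
swirl, Chen--Fang--Zhang \cite{CFZ}, Lei--Zhang \cite{LZ} and Wei \cite{Wei} obtained
regularity from a modulus of continuity of $\Gamma=rv_\theta$ at the axis. Lei and Zhang
\cite[Theorem 1.4]{LZ} also coupled $\Omega$ with $v_\theta^2/r$, and proved global
regularity in $\mathbb{R}^3$ when $\|\Gamma_0\|_{L^\infty}$ is small in terms of other norms
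of the data. Chan \cite{Chan} carried this coupling to a finite cylinder with total slip,
again under a smallness condition that involves other norms of the data.

Domains that touch the axis at one point were introduced by Zhang \cite{Zh}, who treated a
cusp. For $D$ with $\alpha\le\pi/6$, Li, Pan, Yang, Zeng, Zhang and Zhao \cite{LPYZZZ} showed
that an absolute bound on $\Gamma_0$ suffices, under the Navier--Hodge--Lions condition and a
parity assumption. Li, Yang and Zhang \cite{LYZ} reached the same conclusion under
\eqref{slip}, with zero angular momentum in place of parity. Stationary flows in the unbounded
cone are studied by Wu \cite{Wu}. We prove the theorem of \cite{LYZ} in the following form.

\begin{thm}\label{main}
Let $\alpha\in(0,\pi/6]$. Let $\bv_0\in H^2(D)$ be axisymmetric and divergence free, and let
it satisfy \eqref{slip}. Assume that
\begin{itemize}
\item[(i)] $\int_D r v_{0,\theta}\dd x=0$;
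\item[(ii)] $\sup_D r|v_{0,\theta}|\le C_*:=10^{-6}$.
\end{itemize}
Then for every $T>0$, problem \eqref{NS}--\eqref{slip} has an axisymmetric strong solution on
$D\times[0,T]$ with
\begin{equation}\label{bounds}
\|\bv\|_{L^\infty_{tx}}+\|\bv\|_{H^1_tL^2_x}+\|\bv\|_{L^2_tH^2_x}+\|P\|_{L^2_tH^1_x}\le K,
\end{equation}
where $K$ depends only on $\alpha$ and $\|\bv_0\|_{H^2(D)}$. Moreover,
$\int_D rv_\theta(x,t)\dd x=0$ for all $t\in[0,T]$, and
\begin{equation}\label{energy}
\int_D|\bv(x,T)|^2\dd x+\int_0^T\!\!\int_D|\na\bv|^2\dd x\dd t\le\int_D|\bv_0|^2\dd x .
\end{equation}
Every strong solution with the initial value $\bv_0$, axisymmetric or not, has velocity $\bv$.
\end{thm}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.3]{LYZ}. The data there lie in an admissible class
of $C^2(\overline D)$ fields, defined by approximation, and every such field is axisymmetric,
divergence free and satisfies \eqref{slip}. The threshold fixed in the proof of
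\cite[Proposition 9.1]{LYZ} is below $10^{-8}$, and the dissipation in the energy inequality
there carries the factor $3/4$. As in \cite[Propositions 10.1 and 10.2]{LYZ}, the bound $K$
depends on the domain through $\alpha$. The threshold $C_*$ does not.
\end{rem}

\begin{rem}
The reflection symmetry of $D$ is never used. The proof applies unchanged to the domains
$\{|x|<1,\ -r\tan\alpha_1<x_3<r\tan\alpha_2\}$ of \cite[Remark 1.4]{LYZ}, where
$\alpha_1,\alpha_2\in[0,\pi/6]$ are not both zero.
\end{rem}

\subsection{Difficulties and strategies}
Condition \eqref{slip} causes three difficulties. The derivatives of $v_\theta$ produce
boundary terms of the wrong sign, $\Omega$ does not vanish on $A$, and $\Gamma$ has no maximum
principle. The proof in \cite{LYZ} works on truncated domains with an artificial boundary
condition. It estimates a system of three modified vorticity components, and it needs a Neumann
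problem for the pressure, an anisotropic Hardy inequality and a De Giorgi iteration. We work on
$D$ itself and proceed as follows. Write $\rho=|x|$.

\emph{The swirl is never differentiated.} We use the pair $(\Omega,v_\theta^2/r)$ of
Lei and Zhang \cite{LZ}. The function $u=v_\theta/r$ satisfies a homogeneous Neumann
condition, a fact also used in \cite{Wu}. Hence, with $w=u^2$, the identity for
$\|rw\|_{L^2}^2$ has no boundary term. Its one nonlinear term satisfies
\begin{equation}\label{idea}
\Big|\int_D rv_rw^2\dd x\Big|=\Big|\int_D\Gamma^2\,\frac{v_r}{r^3}\,w\dd x\Big|
\le\|\Gamma\|_{L^\infty}^2\Big\|\frac{v_r}{r^3}\Big\|_{L^2}\|w\|_{L^2}.
\end{equation}
In $D$, the last two factors are controlled by the dissipations of $\Omega$ and of $rw$.
So this term is quadratic in the dissipation, and an absolute bound on $\Gamma$ absorbs it.
This observation is the core of the proof. Weighted Biot--Savart estimates of the strength
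needed for $v_r/r^3$ were found in \cite{LPYZZZ} and \cite[Section 8]{LYZ}. We derive ours from
one scalar equation, by the logarithmic change of variables of Kondrat'ev \cite{Ko}. The same
equation yields the meridional parts of Korn's inequality and of the $H^2$ theory of the Stokes
operator.

\emph{The boundary value of $\Omega$ is cut off, not subtracted.} Subtracting it brings in the
equation of the velocity, and with it the pressure. We multiply $\Omega$ by $1-\rho^4$ instead.
The resulting errors carry positive powers of $\rho$, so they behave like two-dimensional terms
and are controlled by the energy.

\emph{The $L^1$ norm of $\Gamma$ does not increase.} The boundary term in the $L^p$ estimate of
$\Gamma$ costs only a power of $p$. The iteration of Alikakos \cite{Al}, started from $p=1$,
then gives the $L^\infty$ bound.

Apart from textbook facts, which are stated where they are used, everything is proved below.
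Section \ref{S2} fixes the notation. Section \ref{S3} treats the Biot--Savart law, and
Section \ref{S4} the energy inequality and local solutions. Section \ref{S5} bounds $\Gamma$,
Section \ref{S6} contains the main estimate, and Section \ref{S7} completes the proof.

\section{Setup and elementary inequalities in $D$}\label{S2}

\subsection{Notation}
Functions, fields and function spaces are axisymmetric unless we say otherwise. We write
$\int$ for $\int_D\dd x$, $\int_A$ for the surface integral over $A$, $\|\cdot\|_p$ for the norm
of $L^p(D)$, and $\|\cdot\|=\|\cdot\|_2$. The letter $C$ denotes constants that depend only on
$\alpha$. The letter $K$ denotes constants that may also depend on $\|\bv_0\|_{H^2}$.

In the spherical coordinates $r=\rho\sin\phi$, $x_3=\rho\cos\phi$, we have
$D=\{0<\rho<1,\ \phi\in I\}$ with $I=(\frac\pi2-\alpha,\frac\pi2+\alpha)$. Since
$\alpha\le\pi/6$,
\begin{equation}\label{geom}
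|I|\le\frac\pi3,\qquad \frac{\sqrt3}{2}\rho\le r\le\rho\le1,\qquad
n_r\le0\ \text{ on } R,\qquad n_r=r\ \text{ on } A .
\end{equation}
The meridian section $\Sigma=\{(r,x_3):0<\rho<1,\ \phi\in I\}$ is a convex planar sector.

We write $\bv=\bb+v_\theta\be_\theta$, and call
$\bb=v_r\be_r+v_3\be_3=v_\rho\be_\rho+v_\phi\be_\phi$ the meridional part. We set
\[
\curl\bb=\omega\be_\theta,\qquad \Omega=\frac{\omega}{r},\qquad u=\frac{v_\theta}{r},\qquad
\Gamma=rv_\theta .
\]
Then
\begin{equation}\label{split}
|\na\bv|^2=|\na\bb|^2+|\na v_\theta|^2+u^2,\qquad
2|\bS\bv|^2=2|\bS\bb|^2+r^2|\na u|^2 .
\end{equation}
In particular $|u|+|r\na u|+|\omega|\le C|\na\bv|$. We also have
$2(\bS\bv\,\bn)\cdot\be_\theta=r\p_nu$ and
\[
2(\bS\bv\,\be_\rho)\cdot\be_\phi=2\p_\rho v_\phi-\omega
=\omega+\frac2\rho(\p_\phi v_\rho-v_\phi).
\]
So if $\bv\in H^2$ and $\bv\cdot\bn=0$, the second condition in \eqref{slip} is equivalent to
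\begin{equation}\label{slip2}
\p_nu=0\ \text{ on } R\cup A,\qquad \omega=0\ \text{ on } R,\qquad \omega=2v_\phi\ \text{ on } A.
\end{equation}

The domain $D$ is not Lipschitz at the origin, but it is connected and is a finite union of
rotated copies of the Lipschitz domain $D\cap\{|x_2|<x_1\}$. Therefore the Sobolev, Rellich,
trace and Poincar\'e theorems hold in $D$ without any symmetry. So does Korn's second
inequality \cite{Ni},
\begin{equation}\label{korn2}
\|\bff\|_{H^1}\le C(\|\bS\bff\|+\|\bff\|).
\end{equation}

\subsection{Inequalities of Hardy and Ladyzhenskaya}
Integrating $\p_\rho(\rho f^2)$ along rays, first for smooth $f$ and then by density, gives
\begin{equation}\label{H1}
\int_Af^2=\int\Big(\frac{f^2}{\rho^2}+\frac{2f\p_\rho f}{\rho}\Big),\qquad f\in H^1(D).
\end{equation}
Applied to $\rho f$, this becomes
\begin{equation}\label{H3}
\int_Af^2=\int\big(3f^2+2\rho f\p_\rho f\big),\qquad f,\ \rho\na f\in L^2(D).
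\end{equation}
The Cauchy--Schwarz inequality now yields the Hardy inequalities
\begin{equation}\label{hardy}
\|f/\rho\|\le C\|f\|_{H^1};\qquad
\|f/\rho\|\le2\|\na f\|\ \text{ and }\ \|f\|\le\tfrac23\|\rho\na f\|\quad\text{if } f|_A=0 .
\end{equation}

A cut-off at $\rho=\varepsilon$ shows that the origin contributes nothing to the divergence
theorem for a field $\boldsymbol F$ with $\boldsymbol F/\rho$ and $\dv\boldsymbol F$ in $L^1(D)$.
By \eqref{hardy}, this covers all integrations by parts in $D$ below. For the same reason,
$H^1_0(D)$ is the space of $H^1$ functions with zero trace on $R\cup A$.

\begin{lemma}\label{lady}
If $f\in H^1(D)$ is a scalar, vector or matrix field and $|f|$ is axisymmetric, then
\[
\|r^{1/4}f\|_4^2\le C\|f\|\,\|f\|_{H^1},\qquad
\|r^{-1/4}f\|_4^2\le C\|f\|\big(\|\na f/r\|+\|f/r\|\big).
\]
\end{lemma}

\begin{proof}
Since $\mathrm{d}x=2\pi r\dd r\dd x_3$, the embedding $W^{1,1}(\Sigma)\subset L^2(\Sigma)$ reads
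$\|h/\sqrt r\|\le C\int(|\na h|+|h|)/r$. For the first inequality take $h=r|f|^2$ and use
\eqref{hardy}. For the second take $h=|f|^2$.
\end{proof}

\section{Weighted estimates for the Biot--Savart law}\label{S3}

Put $s=\ln\rho$. Then $D$ corresponds to the half-strip $Q=(-\infty,0)\times I$, and
$\mathrm{d}x=2\pi\rho^3\sin\phi\dd s\dd\phi$. We use the following classical facts.

\smallskip
\noindent\textbf{(E)} \emph{Let $y\in H^1(Q)$ be a weak solution of
$-y_{ss}-y_{\phi\phi}=G\in L^2(Q)$, with the homogeneous Dirichlet condition on all of $\p Q$ or
the homogeneous Neumann condition on all of $\p Q$. Then
$\|y\|_{H^2(Q)}\le C(\|G\|_{L^2(Q)}+\|y\|_{L^2(Q)})$. In the Dirichlet case, if $G\in H^1(Q)$
vanishes on the two long sides, then $\|y\|_{H^3(Q)}\le C(\|G\|_{H^1(Q)}+\|y\|_{L^2(Q)})$.}
\smallskip

Indeed, odd (respectively even) reflection across the long sides turns $Q$ into a flat
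half-cylinder, and there these are the usual half-space estimates \cite[Section 9.6]{Br}.

Let $\cL=-\Delta+r^{-2}$, so that $\curl\curl(\chi\be_\theta)=(\cL\chi)\be_\theta$.

\begin{lemma}\label{BS}
Let $g\in L^2(D)$, let $\chi\in H^1_0(D)$ be the weak solution of $\cL\chi=g$, and let
$\bb=\curl(\chi\be_\theta)$.
\begin{itemize}
\item[(a)] If $j\in\{0,1,2\}$ and $g/\rho^j\in L^2$, then
$\sum_{i=0}^2\|\rho^{i-2-j}\na^i\chi\|\le C\|g/\rho^j\|$. In particular,
\[
\|\bb/\rho^{j+1}\|+\|\na\bb/\rho^{j}\|\le C\|g/\rho^j\| .
\]
\item[(b)] $\|\bb/\rho^3\|\le7\|g/\rho^2\|$.
\item[(c)] $\int_A|\bb|^2\le\frac14\|g\|^2$.
\item[(d)] If $g\in H^1(D)$ and $g|_R=0$, then $\|\bb\|_{H^2}\le C\|g\|_{H^1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\chi=\rho^{j+1/2}(\sin\phi)^{-1/2}y$. The equation $\cL\chi=g$ becomes
\begin{equation}\label{y}
-y_{ss}-y_{\phi\phi}-2(j+1)y_s+(q-\kappa)y=F\qquad\text{in } Q,
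\end{equation}
where
\[
q=\tfrac12+\tfrac34\cot^2\phi,\qquad \kappa=(j+\tfrac12)(j+\tfrac32)\le\tfrac{35}4,\qquad
F=\rho^{3/2-j}(\sin\phi)^{1/2}g .
\]
Note that $2\pi\int_QF^2=\|g/\rho^j\|^2$. The components of $\bb$ are
\begin{equation}\label{by}
(v_\rho,v_\phi)=\frac{\rho^{j-1/2}}{(\sin\phi)^{1/2}}
\Big(y_\phi+\tfrac12y\cot\phi,\ -y_s-(j+\tfrac32)y\Big).
\end{equation}

Since $|I|\le\pi/3$, we have $\int_Qy_\phi^2\ge9\int_Qy^2$ on $H^1_0(Q)$. The quadratic form of
\eqref{y} therefore satisfies
\[
\int_Q\big(y_s^2+y_\phi^2+(q-\kappa)y^2\big)\ge\frac1{12}\int_Q(y_s^2+y_\phi^2)\ge\frac34\int_Qy^2 .
\]
By the Lax--Milgram lemma, \eqref{y} has a solution $y\in H^1_0(Q)$, and
\begin{equation}\label{yL2}
\|y\|_{L^2(Q)}\le\tfrac43\|F\|_{L^2(Q)},\qquad \|y\|_{H^1(Q)}\le C\|F\|_{L^2(Q)} .
\end{equation}
The function $\rho^{j+1/2}(\sin\phi)^{-1/2}y$ belongs to $H^1_0(D)$, so by uniqueness it is the
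given $\chi$.

(a) By (E), $\|y\|_{H^2(Q)}\le C\|F\|_{L^2(Q)}$. It remains to note that
\begin{equation}\label{chain}
|\na^i\chi|\le C\rho^{j+1/2-i}\sum_{l\le i}|\na_{s,\phi}^ly| .
\end{equation}

(b) Take $j=2$. We expand the squares in \eqref{by}, integrate the cross terms by parts, and use
\eqref{y} tested with $y$. This gives
\[
\frac{\|\bb/\rho^3\|^2}{2\pi}=\int_Q\Big(y_s^2+y_\phi^2+\big(q+\tfrac{49}4\big)y^2\Big)
=\int_Q(Fy+21y^2)\le\frac{116}3\int_QF^2
\]
by \eqref{yL2}, and $116/3<49$.

(c) Take $j=0$ and multiply \eqref{y} by $-y_s$. The terms $y_{\phi\phi}y_s$ and
$(q-\kappa)yy_s$ have integral zero, because $y=0$ on $\p Q$. Hence
\[
\frac12\int_Iy_s(0,\phi)^2\dd\phi+2\int_Qy_s^2=-\int_QFy_s\le2\int_Qy_s^2+\frac18\int_QF^2 .
\]
By \eqref{by}, $\int_A|\bb|^2=2\pi\int_Iy_s(0,\phi)^2\dd\phi$.

(d) Take $j=1$. By \eqref{hardy}, $\|F\|_{H^1(Q)}\le C\|g\|_{H^1}$. The functions $F$, $y$ and
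$y_s$ lie in $H^1(Q)$ and vanish on the long sides. So (E) gives
$\|y\|_{H^3(Q)}\le C\|g\|_{H^1}$, and we conclude by \eqref{chain} with $i\le3$.
\end{proof}

\begin{rem}\label{onto}
The field $\bb$ of Lemma \ref{BS} lies in $H^1$, is meridional, divergence free and tangent to the
boundary, and has vorticity $\omega=g$. Conversely, every field with these four properties arises
in this way. To see this, put
\[
\psi=\rho^2\int_{\inf I}^{\phi}v_\rho(\rho,\phi')\sin\phi'\dd\phi',\qquad \chi=\psi/r .
\]
Then $\p_\phi\psi=\rho rv_\rho$, and the conditions $\dv\bb=0$ and $v_\phi|_R=0$ give
$\p_\rho\psi=-rv_\phi$. Thus $\bb=\curl(\chi\be_\theta)$. The function $\psi$ vanishes on $A$ and
is constant on each part of $R$, so it vanishes on $R$. Finally $\|\chi/\rho\|\le C\|\bb\|$,
so $\chi\in H^1_0(D)$.
\end{rem}

\section{The energy inequality and local strong solutions in $D$}\label{S4}

Define
\[
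V=\Big\{\bv\in H^1(D):\ \dv\bv=0,\ \ \bv\cdot\bn=0,\ \ \int rv_\theta=0\Big\},\qquad
a(\bv,\bv')=2\int\bS\bv:\bS\bv' .
\]

\subsection{Korn's inequality}

\begin{lemma}\label{korn}
For $\bv\in V$ we have $\|\na\bv\|^2\le2a(\bv,\bv)$ and $\|\bv\|^2\le Ca(\bv,\bv)$. For
meridional $\bb,\bb'\in V$ we have
\begin{equation}\label{aform}
a(\bb,\bb')=\int\omega\omega'-2\int_Av_\phi v_\phi' .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{split}, the two parts of $\bv$ can be treated separately.

\emph{The meridional part.} If $\bb\in H^2$, then
\[
\int\p_ib_k\,\p_kb_i=\int_{\p D}\bn\cdot(\bb\cdot\na)\bb
=-\int_{\p D}\bb\cdot(\bb\cdot\na)\bn=-\int_A|\bb|^2 .
\]
Here we used that $\bn=x$ on $A$, and that on $R$ the field $\bb$ points along the generators,
along which $\bn$ is constant. The identity extends to all meridional $\bb\in V$: approximate
$\omega$ in $L^2$ by test functions and apply Lemma \ref{BS}(a) and (d). Since
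\[
|\na\bb|^2=\omega^2+\p_ib_k\p_kb_i,\qquad 2|\bS\bb|^2=\omega^2+2\p_ib_k\p_kb_i,
\]
we obtain \eqref{aform} by polarization, and also $\|\na\bb\|\le\|\omega\|$. Lemma \ref{BS}(c)
gives $a(\bb,\bb)\ge\frac12\|\omega\|^2$. Hence $\|\na\bb\|^2\le2a(\bb,\bb)$ and
$\int_A|\bb|^2\le a(\bb,\bb)$.

\emph{The swirl.} We have $|\na v_\theta|^2+u^2=r^2|\na u|^2+\dv(ru^2\be_r)$. So by \eqref{geom},
\[
\|\na(v_\theta\be_\theta)\|^2\le\int r^2|\na u|^2+\int_Ar^2u^2 .
\]
We claim that
\begin{equation}\label{trace}
\int_Ar^2u^2\le\int r^2|\na u|^2 .
\end{equation}
As in \cite[Section 4]{LYZ}, we split off the angular mean. Write $u=\bar u(\rho)+h$ with
$\int_Ih\sin^3\phi\dd\phi=0$ for each $\rho$. By orthogonality it is enough to prove
\eqref{trace} for $\bar u$ and for $h$. The condition $\int rv_\theta=0$ says that
$\int_0^1\bar u\rho^4\dd\rho=0$. Therefore
\[
\bar u(1)^2=\Big(\int_0^1\rho^5\bar u'\dd\rho\Big)^2\le\frac17\int_0^1\rho^4(\bar u')^2\dd\rho,
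\]
which settles $\bar u$. The Neumann Poincar\'e constant of $I$ is at most $1/9$, and
$4/9\le\sin^3\phi\le1$. Hence $4\int_Ih^2\sin^3\phi\dd\phi\le\int_Ih_\phi^2\sin^3\phi\dd\phi$.
Now \eqref{H3}, applied to $h\sin\phi$, gives
\[
\int_Ar^2h^2\le\int(4h^2+\rho^2h_\rho^2)\sin^2\phi\le\int r^2|\na h|^2 ,
\]
and \eqref{trace} follows.

Adding the two parts, we get $\|\na\bv\|^2\le2a(\bv,\bv)$ and $\int_A|\bv|^2\le a(\bv,\bv)$.
The bound on $\|\bv\|$ follows from \eqref{H3}.
\end{proof}

\subsection{The Stokes problem}

\begin{lemma}\label{stokes}
Let $\bff\in L^2(D)$ satisfy $\int rf_\theta=0$. Suppose that $\bv\in V$ and that
$a(\bv,\bv')=\int\bff\cdot\bv'$ for all $\bv'\in V$. Then $\bv\in H^2$ and \eqref{slip} holds.
There is a $P$ with mean zero such that $-\Delta\bv+\na P=\bff$, and
\[
\|\bv\|_{H^2}+\|P\|_{H^1}\le C\|\bff\| .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{korn}, $\|\bv\|_{H^1}\le C\|\bff\|$.

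\emph{The meridional part.} By \eqref{hardy}, $v_\phi\in H^1(D)$, and $v_\phi$ vanishes on $R$.
The Lax--Milgram lemma gives $\tilde\omega\in2v_\phi+H^1_0(D)$ with
$\|\tilde\omega\|_{H^1}\le C\|\bff\|$ and
\begin{equation}\label{omega}
\int\curl(\tilde\omega\be_\theta)\cdot\curl(\chi\be_\theta)=\int\bff\cdot\curl(\chi\be_\theta)
\qquad\text{for all }\chi\in H^1_0(D).
\end{equation}
By Remark \ref{onto}, $\curl(\chi\be_\theta)$ may be any meridional $\bb'\in V$. Integrating by
parts and using the hypothesis, we find
\[
\int\tilde\omega\omega'-2\int_Av_\phi v_\phi'=\int\bff\cdot\bb'=a(\bb,\bb').
\]
Comparison with \eqref{aform} gives $\int(\tilde\omega-\omega)\omega'=0$. Since $\omega'$ is an
arbitrary $L^2$ function, $\omega=\tilde\omega$. So $\omega$ satisfies \eqref{slip2}, and
$\|\bb\|_{H^2}\le C\|\bff\|$ by Lemma \ref{BS}(d).

\emph{The swirl.} Both sides of the weak equation vanish for $\bv'=r\be_\theta$. Hence
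\begin{equation}\label{uweak}
\int r^2\na u\cdot\na\xi=\int rf_\theta\,\xi\qquad\text{whenever } r\xi\in H^1(D).
\end{equation}
We first show that $u\in H^1(D)$. Consider the problem of finding $\tilde u\in H^1(D)$ with
\[
\int r^2\na\tilde u\cdot\na\frac{\zeta}{\rho^2}+\int_Ar^2\tilde u\zeta
=\int rf_\theta\frac{\zeta}{\rho^2}+\int_Ar^2u\zeta\qquad\text{for all }\zeta\in H^1(D).
\]
Both sides are bounded on $H^1(D)$ by \eqref{hardy}. For $\tilde u=\zeta$, the left side equals
$\int(|\na\zeta|^2+\zeta^2/\rho^2)\sin^2\phi$ by \eqref{H1}. So a solution exists, and
$\|\tilde u\|_{H^1}\le C\|\bff\|$. Take $\zeta=\rho^2(\tilde u-u)$ and subtract \eqref{uweak} with
$\xi=\tilde u-u$. We obtain
\[
\int r^2|\na(\tilde u-u)|^2+\int_Ar^2(\tilde u-u)^2=0 .
\]
Thus $u=\tilde u$, and $\|\na u\|+\|u/\rho\|\le C\|\bff\|$.

In $Q$, \eqref{uweak} is the homogeneous Neumann problem for
\[
-u_{ss}-u_{\phi\phi}=3u_s+3u_\phi\cot\phi+\rho^2f_\theta/r .
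\]
The weight $m(s)=(\cosh s)^{-1/2}$ is comparable to $\rho^{1/2}$, and it satisfies $m'(0)=0$ and
$|m'|+|m''|\le Cm$. So $y=mu$ solves a homogeneous Neumann problem as in (E), with
$\|y\|_{H^1(Q)}+\|G\|_{L^2(Q)}\le C\|\bff\|$. It follows that $\p_nu=0$ on $R\cup A$ and that
$\|\rho\na^2u\|\le C\|\bff\|$. Since $v_\theta\be_\theta=u\,(-x_2,x_1,0)$, we conclude that
$\|v_\theta\be_\theta\|_{H^2}\le C\|\bff\|$. All of \eqref{slip2} is now proved.

\emph{The pressure.} By \eqref{uweak}, the field $\bff+\Delta\bv$ is meridional. By
\eqref{omega} and the identity $-\Delta\bb=\curl(\omega\be_\theta)$, it is curl free in the simply
connected set $\Sigma$. So it equals $\na P$ for some $P$, and the Poincar\'e inequality bounds
$\|P\|_{H^1}$ once the mean of $P$ is subtracted.
\end{proof}

Let $H$ be the closure of $V$ in $L^2$, let $\Pi$ be the orthogonal projection onto $H$, and let
$\cA$ be the self-adjoint operator in $H$ defined by the form $a$. It is positive and has compact
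inverse. By Lemma \ref{stokes} and Green's formula, its domain $\mathcal D(\cA)$ consists of the
fields in $V\cap H^2$ that satisfy \eqref{slip}, and $\|\cA\bv\|$ is equivalent to $\|\bv\|_{H^2}$.
In particular, the field $\bv_0$ of Theorem \ref{main} belongs to $\mathcal D(\cA)$.

\subsection{Local solutions and a continuation criterion}
We shall use the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Te}. It states that, for a
Gelfand triple $\mathcal V\subset\mathcal H\subset\mathcal V'$, if $f\in L^2_t\mathcal V$ and
$\p_tf\in L^2_t\mathcal V'$, then $f\in C_t\mathcal H$ and
$\ddt\|f\|_{\mathcal H}^2=2\langle\p_tf,f\rangle$.

\begin{prop}\label{local}
Let $\bv_0\in\mathcal D(\cA)$. There are $T^*\in(0,\infty]$ and a pair $(\bv,P)$ which, for every
$T<T^*$, is a strong solution on $D\times[0,T]$ satisfying \eqref{energy} and
\begin{equation}\label{class}
\bv\in L^\infty(0,T;\mathcal D(\cA)),\qquad \p_t\bv\in L^\infty(0,T;H)\cap L^2(0,T;V).
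\end{equation}
If in addition
\begin{equation}\label{crit}
\int_0^{T^*}\|r^{-1/4}\bv\|_4^4\dd t\le M<\infty,
\end{equation}
then $T^*=\infty$, and \eqref{bounds} holds with a constant depending only on $\alpha$,
$\|\bv_0\|_{H^2}$ and $M$.
\end{prop}

\begin{proof}
Put $\bB=(\bv\cdot\na)\bv$ and $E=a(\bv,\bv)$. We solve $\p_t\bv+\cA\bv+\Pi\bB=0$ by the Galerkin
method in the eigenfunctions of $\cA$. Sobolev's inequality gives
\begin{gather*}
\|\bB\|\le\|\bv\|_6\|\na\bv\|_3\le CE^{3/4}\|\cA\bv\|^{1/2},\\
\Big|\int\p_t\bB\cdot\p_t\bv\Big|\le\|\na\bv\|\,\|\p_t\bv\|_4^2
\le CE^{1/2}\|\p_t\bv\|^{1/2}\|\p_t\bv\|_{H^1}^{3/2}.
\end{gather*}
Test the equation with $\bv$ and with $\cA\bv$, and test its time derivative with $\p_t\bv$. The
approximations then satisfy
\begin{gather}
\ddt\|\bv\|^2+2E=0,\qquad E'+\|\cA\bv\|^2\le\|\bB\|^2,\label{G1}\\
\ddt\|\p_t\bv\|^2+a(\p_t\bv,\p_t\bv)\le CE^2\|\p_t\bv\|^2,\qquad
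\|\cA\bv\|\le2\|\p_t\bv\|+CE^{3/2},\label{G2}
\end{gather}
and $\|\p_t\bv(0)\|\le\|\cA\bv_0\|+C\|\cA\bv_0\|^2$. By \eqref{G1}, $E'\le CE^3$. So $E$ stays bounded
for a time that depends only on an upper bound for $E(0)$. On that interval \eqref{G2} bounds
the approximations in the class \eqref{class}. They are then precompact in $C_tH^1_x$, and a
limit is a solution in this class.

For any solution in the class \eqref{class} we have $\p_t^2\bv\in L^2_tV'$. Hence
$\p_t\bv\in C_tH$, $\bv\in C_t\mathcal D(\cA)$, and \eqref{G1}--\eqref{G2} hold for the solution
itself. Restarting at the end of each interval, we obtain a solution on $[0,T^*)$ such that $E$ is
unbounded if $T^*<\infty$.

Since $\na(r\be_\theta)$ is antisymmetric, $\int\bB\cdot r\be_\theta=0$. So Lemma \ref{stokes}
applies with $\bff=-\p_t\bv-\bB$ and provides the pressure. The inequality \eqref{energy} follows
from \eqref{G1} and Lemma \ref{korn}.

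Now assume \eqref{crit}. By Lemma \ref{lady} with $f=\na\bv$,
\[
\|\bB\|^2\le\|r^{-1/4}\bv\|_4^2\|r^{1/4}\na\bv\|_4^2
\le\tfrac12\|\cA\bv\|^2+C\|r^{-1/4}\bv\|_4^4\,E .
\]
So \eqref{G1} and Gr\"onwall's inequality bound $\sup_tE$ and $\int_0^{T^*}\|\cA\bv\|^2\dd t$.
In particular $T^*=\infty$. Next, $\int_0^\infty E^2\dd t\le\frac12\|\bv_0\|^2\sup_tE$, so
\eqref{G2} bounds $\sup_t\|\p_t\bv\|$ and then $\sup_t\|\bv\|_{H^2}$. This bounds
$\|\bv\|_{L^\infty_{tx}}$. Finally $\|\bB\|\le\|\bv\|_\infty\|\na\bv\|$, so the equation and
Lemma \ref{stokes} bound $\p_t\bv$ in $L^2_{tx}$ and $P$ in $L^2_tH^1_x$. None of these bounds
depends on $T$.
\end{proof}

From now on, $\bv$ is this solution and $t<T^*$. For $\bff=-\p_t\bv-\bB$, equation \eqref{uweak}
reads
\begin{equation}\label{swirl}
\int(\p_t\Gamma+\bb\cdot\na\Gamma)\,\xi+\int r^2\na u\cdot\na\xi=0
\qquad\text{whenever } r\xi\in H^1(D).
\end{equation}

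\section{$L^\infty$ estimate of $\Gamma$ in $D$}\label{S5}

Let $\mathrm{d}\mu=\mathrm{d}x/|D|$. We need an inequality of the type introduced by Nash
\cite{Na}, with constants that do not depend on $\alpha$.

\begin{lemma}\label{nash}
For $g\in H^1(D)$ and every integer $\ell\ge1$,
\[
\int_Dg^2\dd\mu\le\frac{2}{3\ell^2}\int_D|\na g|^2\dd\mu+\ell^4\Big(\int_D|g|\dd\mu\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $\tau$ be an affine function of $\cos\phi$ that maps $I$ onto $(0,1)$. Then
$\mathrm{d}\mu=3\rho^2\dd\rho\dd\tau$ on the unit square. Since $\int_I\sin\phi\dd\phi\le1$ and
$\sin\phi\ge\sqrt3/2$, we have $g_\rho^2+g_\tau^2\le\frac43|\na g|^2$.

On an interval $(c,d)$ with a nondecreasing weight $m$, the Cauchy--Schwarz inequality gives
\[
\int_c^d|f-f(d)|^2m\le\frac{(d-c)^2}{2}\int_c^d|f'|^2m .
\]
The same bound holds with the weighted mean of $f$ in place of $f(d)$. Cut the square into
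squares $J$ of side $1/\ell$, and use this in each of the two variables. We get
\[
\int_Jg^2\dd\mu\le\frac1{2\ell^2}\int_J(g_\rho^2+g_\tau^2)\dd\mu
+\frac1{\mu(J)}\Big(\int_Jg\dd\mu\Big)^2 .
\]
Sum over $J$ and use $\mu(J)\ge\ell^{-4}$.
\end{proof}

\begin{prop}\label{gamma}
For all $t<T^*$ we have $\|\Gamma(t)\|_\infty\le5\cdot10^4\,\|\Gamma_0\|_\infty$.
\end{prop}

\begin{proof}
Fix $T<T^*$. By \eqref{class}, $\Gamma$ is bounded on $D\times[0,T]$ and lies in $H^1_tH^1_x$.
Let $\Phi$ be smooth, and take $\xi=\Phi'(\Gamma)$ in \eqref{swirl}. The transport term vanishes.
Since $r^2\na u=\na\Gamma-2\Gamma\be_r/r$, we obtain
\begin{equation}\label{Phi}
\ddt\int\Phi(\Gamma)=\int\Phi''(\Gamma)\Big(\frac{2\Gamma\p_r\Gamma}{r}-|\na\Gamma|^2\Big).
\end{equation}

\textbf{Step 1: the $L^1$ norm.} For $\Phi(\Gamma)=(\Gamma^2+\varepsilon^2)^{1/2}$, the right side
of \eqref{Phi} is at most $\int\Phi''(\Gamma)\Gamma^2/r^2\le\varepsilon\int r^{-2}$, and
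$r^{-2}\in L^1(D)$. Letting $\varepsilon\to0$ gives $\|\Gamma(t)\|_1\le\|\Gamma_0\|_1$.

\textbf{Step 2: iteration.} Let $p=2^k$ with $k\ge1$, and put $\Phi(\Gamma)=\Gamma^p$ and
$g=\Gamma^{p/2}$. The field $\be_r/r$ is divergence free. So \eqref{Phi}, \eqref{geom} and
\eqref{H3} give
\[
\ddt\|g\|^2+\frac{4(p-1)}p\|\na g\|^2=2(p-1)\int_{\p D}g^2\frac{n_r}r
\le2p\int_Ag^2\le\|\na g\|^2+7p^2\|g\|^2 .
\]
As $4(p-1)/p\ge2$, it follows that $\ddt\|g\|^2\le7p^2\|g\|^2-\|\na g\|^2$. Divide by $|D|$ and
apply Lemma \ref{nash} with $\ell=3p$. This gives
\[
\ddt\int_Dg^2\dd\mu\le-\frac{13}2p^2\Big[\int_Dg^2\dd\mu-169p^4\Big(\int_D|g|\dd\mu\Big)^2\Big].
\]
Hence the numbers $M_p=\max\{\|\Gamma_0\|_\infty,\ \sup_{t\le T}\|\Gamma(t)\|_{L^p(\mu)}\}$ satisfy
$M_p\le(169p^4)^{1/p}M_{p/2}$. By Step 1, $M_1=\|\Gamma_0\|_\infty$. Therefore
\[
\sup_{t\le T}\|\Gamma(t)\|_\infty\le\|\Gamma_0\|_\infty\prod_{k\ge1}(169\cdot2^{4k})^{2^{-k}}
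=169\cdot2^8\,\|\Gamma_0\|_\infty . \qedhere
\]
\end{proof}

\section{Energy estimate for the pair $(Z,w)$ in $D$}\label{S6}

Set
\[
\eta=1-\rho^4,\qquad Z=\eta\,\Omega,\qquad w=u^2 .
\]

\begin{prop}\label{key}
If $|\Gamma|\le1/20$ on $D\times[0,T^*)$, then
\[
\int_0^{T^*}\big(\|\Omega\|^2+\|w\|^2\big)\dd t\le K .
\]
\end{prop}

\begin{proof}
We abbreviate
\[
X=\|\na Z\|,\qquad W=\|r\na w\|,\qquad N=\|\na\bv\|,\qquad Y=\|Z\|^2+\|rw\|^2 ,
\]
and work on $[0,T]$ with $T<T^*$.

\textbf{Step 1: regularity.} By \eqref{class}, $\p_t\bv$ and $\bB$ belong to $L^2_tH^1_x$. Taking
the curl of \eqref{NS} shows that $\cL\omega\in L^2_{tx}$, and so $\cL(\eta\omega)\in L^2_{tx}$.
By \eqref{slip2}, $\eta\omega\in H^1_0(D)$. Lemma \ref{BS}(a), with $\chi=\eta\omega$ and $j=0$,
now gives $Z\in L^2_tH^1_0$. Consequently $\Omega=Z+\rho^4\omega/r\in L^2_tH^1_x$. Also
$r\p_tZ\in L^2_{tx}$, so $\p_tZ\in L^2_tH^{-1}_x$ by \eqref{hardy}, and the Lions--Magenes lemma
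applies to $Z$.

For the swirl, $|u|+|r\na u|\le C|\na\bv|\in L^\infty_tL^6_x$ and
$|\p_tu|\le|\na\p_t\bv|\in L^2_{tx}$. So $w$, $r\na w$ and $\na(ru^3)$ lie in $L^\infty_tL^2_x$, and
$\|rw\|^2$ is absolutely continuous in $t$. These facts justify the computations below. By
\eqref{hardy} and Sobolev's inequality, $Y(0)\le K$.

\textbf{Step 2: three weighted bounds.} We use $\rho|\Omega|\le C|\na\bv|$ and
$\rho^4w\le C|\Gamma u|\le C|\na\bv|$. Since $\Omega=Z+\rho^4\Omega$, \eqref{hardy} gives
\begin{equation}\label{b1}
\|\Omega/\rho\|\le2X+CN .
\end{equation}
In the same way, $\|w\|\le\|\eta w\|+\|\rho^4w\|\le\frac23\|\rho\na w\|+C\|\rho^4w\|$. By
\eqref{geom}, $\frac23\rho\le r$, so
\begin{equation}\label{b2}
\|w\|\le W+CN .
\end{equation}
Lemma \ref{BS}(b), Remark \ref{onto}, \eqref{geom} and \eqref{b1} give
\begin{equation}\label{b3}
\|v_r/r^3\|\le7\Big(\frac2{\sqrt3}\Big)^3\|\omega/\rho^2\|\le11\|\Omega/\rho\|\le22X+CN .
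\end{equation}

\textbf{Step 3: the estimate of $w$.} Take $\xi=4u^3$ in \eqref{swirl}, where $\Gamma=r^2u$. The
transport term equals $\int(8rv_ru^4+r^2\bb\cdot\na u^4)=6\int rv_rw^2$. Hence
\[
\ddt\|rw\|^2+3W^2=-6\int rv_rw^2=-6\int\Gamma^2\,\frac{v_r}{r^3}\,w .
\]
Since $6\cdot22/20^2<1$, the bounds \eqref{b2} and \eqref{b3} yield
\begin{equation}\label{ew}
\ddt\|rw\|^2+3W^2\le(X+CN)(W+CN).
\end{equation}

\textbf{Step 4: the estimate of $Z$.} The $\theta$-component of the curl of \eqref{NS}, divided by
$r$, is the familiar equation
\[
\p_t\Omega+\bb\cdot\na\Omega=\Big(\Delta+\frac2r\p_r\Big)\Omega+\p_{x_3}w .
\]
We test it with $2\eta Z\in L^2_tH^1_0$. Using $\int r^{-1}\p_r(Z^2)=0$ and
$\p_r\eta=-4\rho^2r$, we find
\[
\ddt\|Z\|^2+2X^2=\int(32\rho^6+16\rho^2\eta)\Omega^2+2\int(\bb\cdot\na\eta)\Omega Z
-2\int w\,\p_{x_3}(\eta Z).
\]
The first term on the right is at most $CN^2$. Since $|Z\na\eta|\le C|\na\bv|$, the third term is at
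most $2(W+CN)(X+CN)$ by \eqref{b2}. In the second term,
$|\na\eta|\,|\Omega|\le Cr^{1/2}|\na\bv|$. By Lemmas \ref{lady} and \ref{korn} and by
\eqref{energy}, this term is at most
\[
CN\|r^{1/4}\bb\|_4\|r^{1/4}Z\|_4\le CN\big(\|\bv_0\|N\big)^{1/2}\big(\|Z\|X\big)^{1/2}
\le CNX+CN^2\|\bv_0\|\,\|Z\| .
\]
Altogether,
\begin{equation}\label{eZ}
\ddt\|Z\|^2+2X^2\le2XW+CN(X+W)+CN^2\big(1+\|\bv_0\|\,\|Z\|\big).
\end{equation}

\textbf{Step 5: conclusion.} Add \eqref{ew} and \eqref{eZ}. We use $3XW\le X^2+\frac94W^2$, and
absorb $CN(X+W)$ by Young's inequality. The result is
\[
Y'+\tfrac12(X^2+W^2)\le C(1+\|\bv_0\|)N^2(1+Y).
\]
By \eqref{energy}, $\int_0^TN^2\dd t\le\|\bv_0\|^2$. Gr\"onwall's inequality therefore gives
$\sup_{t\le T}Y+\int_0^T(X^2+W^2)\dd t\le K$, with $K$ independent of $T$. The proposition follows
from \eqref{b1} and \eqref{b2}.
\end{proof}

\section{Existence and uniqueness of the global strong solution}\label{S7}

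\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: existence.} Let $(\bv,P)$ be the solution of Proposition \ref{local}. By
assumption (ii) and Proposition \ref{gamma}, $|\Gamma|\le1/20$ on $D\times[0,T^*)$. So
Proposition \ref{key} applies. The second inequality of Lemma \ref{lady}, together with
Lemma \ref{BS}(a) for $j=1$ and \eqref{energy}, gives
\[
\|r^{-1/4}\bb\|_4^4\le C\|\bv_0\|^2\|\Omega\|^2 .
\]
Also $v_\theta^4/r=r^3w^2\le w^2$. Hence
\[
\int_0^{T^*}\|r^{-1/4}\bv\|_4^4\dd t\le C\int_0^{T^*}\big(\|\bv_0\|^2\|\Omega\|^2+\|w\|^2\big)\dd t\le K .
\]
This is \eqref{crit}. By Proposition \ref{local}, $T^*=\infty$, and \eqref{bounds} and
\eqref{energy} hold for every $T$. The angular momentum vanishes at all times because
$\bv(t)\in V$.

\textbf{Step 2: uniqueness.} Let $(\tilde\bv,\tilde P)$ be any strong solution with the same
initial value, not necessarily axisymmetric, and put $\bff=\bv-\tilde\bv$. Then $\bff$ is divergence
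free and satisfies \eqref{slip}, and
\[
\p_t\bff-\Delta\bff+(\tilde\bv\cdot\na)\bff+(\bff\cdot\na)\bv+\na(P-\tilde P)=0 .
\]
Testing with $\bff$ and using \eqref{korn2}, we get
\[
\frac12\ddt\|\bff\|^2+2\|\bS\bff\|^2=\int(\bff\cdot\na)\bff\cdot\bv
\le C\|\bv\|_\infty\|\bff\|\big(\|\bS\bff\|+\|\bff\|\big).
\]
Since $\bv$ is bounded, $\ddt\|\bff\|^2\le K\|\bff\|^2$. As $\bff(0)=0$, we conclude that $\bff=0$.
\end{proof}

\end{document}
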